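\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Rot}{Rot}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}

\title[Rotation sets of graph maps]{On recurrent continua and rotation sets in dimension one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the rotation set of a degree one graph map is a finite union of compact intervals, and that every rational number in it is the rotation number of a periodic point. In particular this set is closed, which answers a question of Alsed\`a and Ruette and proves a conjecture of Ruette. Closedness was previously obtained for sun graphs.

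The result extends to rotation vectors on arbitrary graphs. Here the rotation set is a finite union of compact convex sets, each with at most countably many exposed points. Hence a round disc is never the rotation set of a graph map.
\end{abstract}

\maketitle

\section{Introduction}

The rotation numbers of a continuous circle map of degree one form a compact interval \cite{Ito}, and each rational number in this interval comes from a periodic point \cite{Mis}. It is natural to ask how much of this survives when the circle is replaced by a topological graph. A rotation theory for graphs was founded by Alsed\`a and Ruette \cite{AR}. They work on a \emph{lifted graph} $\widehat G$. This is a copy of $\R$ with finite graphs attached, each at a single point and finitely many per unit length, in such a way that $x\mapsto x+1$ extends to a homeomorphism of $\widehat G$. The main example is the universal cover of a graph with one loop. A continuous map $\widehat F\colon\widehat G\to\widehat G$ has \emph{degree one} if it commutes with this translation. If $r\colon\widehat G\to\R$ is the natural retraction, then the \emph{rotation set} $\Rot(\widehat F)$ consists of all existing limits of $(r(\widehat F^n(x))-r(x))/n$, where $x\in\widehat G$.

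It was proved in \cite{AR} that the points of $\R$ contribute a compact interval to $\Rot(\widehat F)$. The whole set may have any finite number of components, and the question whether it is closed was left open there. Ruette later conjectured that it always is \cite{RSun}. Our first result confirms the conjecture.

\begin{theorem}\label{tm:main}
Let $\widehat F$ be a continuous map of degree one on a lifted graph. Then $\Rot(\widehat F)$ is a union of finitely many, possibly degenerate, compact intervals. Every rational number in $\Rot(\widehat F)$ is the rotation number of a point which is periodic modulo $1$.
\end{theorem}

Ruette proved this statement for the graph $\sigma$, a circle with one segment attached \cite{RSigma}. In \cite{RSun} she treated sun graphs, that is, circles with finitely many disjoint segments attached, and the related class of sun-like maps. There she obtained the first assertion, and the second one up to finitely many exceptions. So the second assertion is new even for sun graphs. The proofs in \cite{RSigma,RSun} depend on the branches being disjoint intervals. In a general graph a map may oscillate infinitely often between branches, and the branches may contain loops of their own.

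Our argument needs no distinguished loop and applies to rotation vectors as well. Let $f\colon G\to G$ be a continuous map of a graph, and let $\theta\colon G\to\R^d/\Z^d$ be a continuous map such that $\theta\circ f$ is homotopic to $\theta$. Then there is a continuous \emph{displacement function} $\Delta\colon G\to\R^d$ with
\[
\theta(f(x))=\theta(x)+\Delta(x)\pmod{\Z^d}.
\]
Put $S_n=\sum_{j=0}^{n-1}\Delta\circ f^j$. The limit $\rho(x)=\lim_n S_n(x)/n$, when it exists, is the \emph{rotation vector} of $x$, and $\Rot(f)$ is the set of all rotation vectors. For example, if $f$ is homotopic to the identity and $\theta$ induces an isomorphism on first homology, then $\Rot(f)$ is the homological rotation set.

\begin{theorem}\label{tm:vectors}
There are compact convex sets $K_1,\dots,K_k\subset\R^d$ such that $\Rot(f)=K_1\cup\dots\cup K_k$ and the following hold.
\begin{enumerate}[(1)]
\item For each $x\in G$ there is $i$ such that all limit points of $S_n(x)/n$ lie in $K_i$.
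\item If $\theta$ is not null-homotopic, then every point of $\Q^d$ in the relative interior of some $K_i$ is the rotation vector of a periodic point. If in addition $d=1$, then this holds for every rational point of $K_i$.
\end{enumerate}
\end{theorem}

The shape of the convex pieces is also restricted. Recall that a point of a compact convex set is \emph{exposed} if it is the only point of the set at which some linear functional attains its maximum.

\begin{theorem}\label{tm:shape}
The sets $K_i$ can be chosen so that each of them has at most countably many exposed points. The convex hull of $\Rot(f)$ also has at most countably many exposed points. If $d=2$, then all these sets have at most countably many extreme points.
\end{theorem}

For torus homeomorphisms, the question whether a rotation set can have uncountably many extreme points is recalled in \cite{GT}. The examples with infinitely many extreme points due to Kwapisz \cite{Kwapisz} and to Boyland, de Carvalho and Hall \cite{BCH} come from maps of the figure eight. They show that ``countably'' cannot be replaced by ``finitely'' in Theorem~\ref{tm:shape}. In turn, the theorem shows that no construction of this kind can give uncountably many. We do not know whether its last assertion holds for $d\ge3$. Finite unions of convex sets also appear as rotation sets of certain homeomorphisms of higher genus surfaces \cite{Gui}.

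Our strategy has a parallel in the work of Jeli\'c and Oprocha \cite{JO} on the map induced by $f$ on the hyperspace of continua. They showed that a nondegenerate recurrent continuum is either periodic or lies in an extension of an irrational rotation. Neither type adds entropy, and this localizes the invariant measures that matter. A similar dichotomy appears for rotation vectors. A periodic tree carries a single vector, so does a rotational continuum, and only finitely many disjoint continua can fail to be trees. Everything else takes place on basic sets, which we study through arcs that cover themselves (cf.\ \cite[Lemmas 3.3 and 3.10]{JO}). Compactness in the hyperspace then gives finiteness. The continua we meet are easily seen to be periodic or rotational. As in \cite{JO}, we rely on Blokh's description of $\omega$-limit sets and on a theorem of Mai and Shao. For Theorem~\ref{tm:shape} we follow the boundary points of the iterates of an arc, in the spirit of the Hofbauer diagrams used in \cite{RSun}.

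Section~\ref{sec:prelim} fixes notation and states the results we quote. In Section~\ref{sec:continua} we find the rotation vectors carried by continua which return to themselves, and in Section~\ref{sec:basic} we describe the rotation set of a basic set. Theorems~\ref{tm:main} and~\ref{tm:vectors} are proved in Section~\ref{sec:proof}, and Theorem~\ref{tm:shape} in Section~\ref{sec:shape}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Topological graphs}
A \emph{graph} is the underlying space of a finite connected simplicial complex of dimension one. We give each edge of $G$ length one, use the path metric, and denote by $L$ the number of edges. A \emph{loop} is a simple closed curve. A \emph{tree} is a subcontinuum without loops, possibly a single point. A \emph{free arc} is a nondegenerate arc contained in the interior of an edge.

We use the following facts without comment. A graph contains finitely many loops. Its connected subsets are arcwise connected and have finite boundaries. Every family of pairwise disjoint nondegenerate subcontinua is countable. Trees have the fixed point property.

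\subsection{Rotation vectors}
From now on $G$, $f$, $\theta$ and $\Delta$ are fixed. If $f^n(x)=x$, then $S_n(x)\in\Z^d$, so periodic points have rational rotation vectors. For a nonempty closed set $X$ with $f(X)\subset X$ put
\[
R(X)=\Bigl\{\int\Delta\,d\mu\colon \mu\text{ is an invariant probability measure on }X\Bigr\}.
\]
This set is compact and convex, and its extreme points are given by ergodic measures. For each $z\in G$, all limit points of $S_n(z)/n$ belong to $R(\omega(z))$, where $\omega(z)$ is the $\omega$-limit set of $z$. We have $R(X)=\{w\}$ if and only if every point of $X$ has rotation vector $w$.

\subsection{Lifts}
Let $\pi\colon T\to G$ be the universal cover, with the lifted metric, and let $\Gamma$ be its deck group. The space $T$ is a locally finite simplicial tree. Images of a set under elements of $\Gamma$ are called its \emph{translates}. An arc in $T$ whose projection contains no loop projects injectively. Hence
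\begin{equation}\label{eq:tree}
A\subset T\text{ is connected and }\pi(A)\text{ contains no loop}\quad\Longrightarrow\quad\diam A\le L.
\end{equation}

Fix a lift $F\colon T\to T$ of $f$ and a lift $\Theta\colon T\to\R^d$ of $\theta\circ\pi$. Both are uniformly continuous, so $|\Theta(x)-\Theta(y)|$ is bounded in terms of $\dist(x,y)$. The function $\Theta\circ F-\Theta-\Delta\circ\pi$ is a constant in $\Z^d$. Adding an integer vector to $\Delta$ does not affect our theorems, so we assume that this constant is zero. Then
\begin{equation}\label{eq:cocycle}
\Theta(F^n(x))-\Theta(x)=S_n(\pi(x))\qquad\text{for }x\in T,\ n\ge0.
\end{equation}
The formula $h(\gamma)=\Theta\circ\gamma-\Theta$ defines a homomorphism $h\colon\Gamma\to\Z^d$. For each $\gamma\in\Gamma$ and $n\ge0$ there is $\gamma'\in\Gamma$ with $F^n\circ\gamma=\gamma'\circ F^n$, and \eqref{eq:cocycle} gives $h(\gamma')=h(\gamma)$.

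\begin{lemma}\label{lem:shadow}
There are $\eta_0,C_0>0$ such that if $\dist(f^j(x),f^j(y))\le\eta_0$ for $0\le j\le n$, then $|S_n(x)-S_n(y)|\le C_0$.
\end{lemma}

\begin{proof}
Loops have length at least $3$, so $\pi$ preserves distances smaller than $1$. Choose $\eta_0<1$ such that $F$ sends points at distance at most $\eta_0$ to points at distance less than $1$. Take lifts of $x,y$ at distance at most $\eta_0$. By induction their images under $F^j$ are at distance at most $\eta_0$ for all $j\le n$. Now apply \eqref{eq:cocycle}.
\end{proof}

\subsection{Limit sets in graph maps}
A \emph{cycle of graphs of period $p$} is a union of $p$ pairwise disjoint nondegenerate subcontinua, each of which is mapped by $f$ onto the next one, cyclically. A finite $\omega$-limit set is a periodic orbit. Infinite ones were described by Blokh \cite{Blokh}. The form below is taken from \cite[Section 2]{RS}. For case (C) see also \cite{MSnoper}, and for the mixing decomposition in case (B) see \cite{FHO} and \cite[Lemma 3.4]{JO}.

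\begin{theorem}[Blokh]\label{tm:blokh}
Every infinite $\omega$-limit set $X$ of $f$ satisfies one of the following.
\begin{enumerate}
\item[(S)] $X$ is contained in cycles of graphs of arbitrarily large periods.
\item[(C)] $X$ is contained in a cycle of graphs $M$, of some period $p$, with no periodic points. For each component $N$ of $M$ there is a continuous surjection $\phi\colon N\to\R/\Z$ with connected fibers such that $\phi\circ f^p=\phi+\alpha$, where $\alpha$ is irrational.
\item[(B)] $X\subset D\subset M$, where $M$ is a cycle of graphs and $D$ is a perfect set such that $D=\omega(z)$ for some $z\in D$. There are a map $g\colon Y\to Y$ and a continuous surjection $\phi\colon M\to Y$ with $\phi\circ f=g\circ\phi$. Every fiber of $\phi$ is connected, and its intersection with $D$ is nonempty and equal to its boundary in $M$. The space $Y$ is a union of graphs $Y_0,\dots,Y_{q-1}$ with finite pairwise intersections, $g(Y_i)=Y_{i+1\bmod q}$, and $g^q|_{Y_i}$ is topologically mixing for each $i$.
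\end{enumerate}
\end{theorem}

We call a cycle $M$ as in (C) \emph{circumferential}, and a set $D$ as in (B) a \emph{basic set}.

\begin{theorem}[Mai and Shao \cite{MSclosed}]\label{tm:closed}
The family of all $\omega$-limit sets of a graph map is compact in the Hausdorff metric $d_H$.
\end{theorem}

\section{Recurrent continua and rotation vectors}\label{sec:continua}

In this section we consider three ways in which a continuum can return to itself. It may be periodic, it may rotate, or it may grow and cover itself. We begin with periodic trees.

\begin{lemma}\label{lem:tree}
Let $A\subset G$ be a tree with $f^n(A)\subset A$ for some $n\ge1$. Then $A$ contains a periodic point $a$, and $\rho(x)=\rho(a)$ for every $x\in A$.
\end{lemma}

\begin{proof}
Let $a\in A$ be fixed by $f^n$. Given $x\in A$, lift the arc in $A$ from $a$ to $x$. By \eqref{eq:tree} the images of this lift under $F^{jn}$ have diameter at most $L$. By \eqref{eq:cocycle} the differences $S_{jn}(x)-S_{jn}(a)$ are bounded.
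\end{proof}

A circumferential cycle contains no periodic point, yet its rotation vector may be rational. In that case we find a periodic point on the boundary of its basin.

\begin{lemma}\label{lem:circ}
If $M$ is a circumferential cycle, then $R(M)$ consists of a single vector $w$. If $w\in\Q^d$ and $\theta$ is not null-homotopic, then $w$ is the rotation vector of a periodic point of $f$.
\end{lemma}

\begin{proof}
Let $p,N,\phi,\alpha$ be as in (C). Every $f^p$-invariant probability measure on $N$ projects to Lebesgue measure, and all but countably many fibers of $\phi$ are singletons. So there is only one such measure $\mu$. Hence $f|_M$ is uniquely ergodic and $R(M)=\{w\}$.

Assume that $w\in\Q^d$. We first show that $\theta|_N$ is null-homotopic. The fibers over an orbit of the rotation are pairwise disjoint, so one of them is a tree. Thus every fiber is mapped into a tree by some iterate of $f$. Since $\theta\circ f$ is homotopic to $\theta$, the map $\theta$ is null-homotopic on every fiber.

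Choose a singleton fiber $\{x\}$ with $x$ inside an edge of $N$. Every loop $\ell\subset N\setminus\{x\}$ lies in a fiber. Indeed, otherwise $\phi(\ell)$ is a nondegenerate arc, and some interior point of this arc has a singleton fiber $\{x'\}$. Then $\ell\setminus\{x'\}$ is connected while its image is not, which is impossible. It follows that $\theta_*\colon H_1(N)\to\Z^d$ and $\phi_*\colon H_1(N)\to\Z$ both vanish on the image of $H_1(N\setminus\{x\})$. The quotient of $H_1(N)$ by this image is cyclic.

Moreover $\phi_*\ne0$. Otherwise $\phi$ would lift to a real function whose increment under $f^p$ is a constant in $\alpha+\Z$, and this contradicts the compactness of $N$. Therefore $k\theta_*=m\phi_*$ for some integer $k\ge1$ and some $m\in\Z^d$. So $k\theta-m\phi$ lifts to a continuous $\psi\colon N\to\R^d$, and $\psi\circ f^p-\psi-kS_p+m\alpha$ is a constant in $\Z^d$. Integration with respect to $\mu$ gives $kpw-m\alpha\in\Z^d$. Since $w$ is rational, $m=0$, and $\theta|_N$ is null-homotopic.

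Now let $U=\bigcup_{n\ge0}f^{-pn}(N)$, so that $f^{-p}(U)=U$. The boundary of $N$ is finite and $N$ contains no periodic point, so every $f^p$-orbit in $N$ visits $\Int N$. Hence $U$ is the increasing union of the open sets $\Int f^{-pn}(N)$. Let $W$ be the component of $U$ containing $N$. It is open and $f^p(W)\subset W$. Each loop in $W$ is mapped into $N$ by some iterate of $f^p$, so $\theta|_W$ is null-homotopic. In particular, if $\theta$ is not null-homotopic then $W\ne G$.

Lift $\theta|_W$ to a continuous $\chi\colon W\to\R^d$. This function is bounded, because any two points of $W$ are joined in $W$ by an arc of length at most $L$. On $W$ we have $S_p=\chi\circ f^p-\chi+u$ for a constant $u\in\Z^d$. Thus $|S_{pn}-nu|\le2\sup|\chi|$ on $W$, and by continuity also on $\overline W$. So all points of $\overline W$ have the same rotation vector, which must be $w$. Finally, $\partial W=\overline W\setminus U$ is nonempty, finite and $f^p$-invariant. Hence it contains a periodic point.
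\end{proof}

For free arcs $I,J\subset T$, $n\ge1$ and $u\in\Z^d$ we write $I\xrightarrow{n,u}J$ if $F^n(I)\supset\gamma J$ for some $\gamma\in\Gamma$ with $h(\gamma)=u$. By the remark following \eqref{eq:cocycle}, these relations can be composed, and their labels add. Put
\[
\Lambda(I)=\{(n,u)\colon I\xrightarrow{n,u}I\},\qquad K(I)=\overline{\{u/n\colon(n,u)\in\Lambda(I)\}}.
\]
The next lemma is the usual argument for rotation sets of Markov maps (cf.\ \cite{Ziemian}).

\begin{lemma}\label{lem:cover}
Let $I\subset T$ be a free arc with $\Lambda(I)\ne\emptyset$.
\begin{enumerate}[(1)]
\item If $(n,u)\in\Lambda(I)$, then $\pi(I)$ contains a periodic point with rotation vector $u/n$.
\item The set $K(I)$ is compact, convex and contained in $\Rot(f)$. Every rational point in its relative interior is the rotation vector of a periodic point.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $F^n(I)\supset\gamma I$ with $h(\gamma)=u$. Take a minimal subarc $I'\subset I$ whose endpoints are mapped by $F^n$ to the two endpoints of $\gamma I$. Since $T$ has no loops and $\gamma I$ is free, $F^n(I')=\gamma I$. Hence $F^n(x)=\gamma x$ for some $x\in I'$, and (1) follows from \eqref{eq:cocycle}.

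By (1) the set $K(I)$ is bounded. Since $\Lambda(I)$ is closed under addition, the set of ratios $u/n$ is closed under convex combinations with rational weights. So $K(I)$ is convex. A point in its relative interior lies in the convex hull of finitely many ratios. If this point is rational, then the weights can be chosen rational, so the point is itself a ratio and (1) applies.

Finally, let $w\in K(I)$. Choose $(n_j,u_j)\in\Lambda(I)$ with $u_j/n_j\to w$, and put $t_j=n_1+\dots+n_j$. Repeating each term sufficiently many times, we may assume that $n_{j+1}/t_j\to0$. There are $\gamma_j\in\Gamma$ with $\gamma_0=\mathrm{id}$, $h(\gamma_j)=u_1+\dots+u_j$ and $F^{n_{j+1}}(\gamma_jI)\supset\gamma_{j+1}I$. By compactness some $x\in I$ satisfies $F^{t_j}(x)\in\gamma_jI$ for all $j$. Then $S_{t_j}(\pi(x))-h(\gamma_j)$ is bounded, and so $\rho(\pi(x))=w$.
\end{proof}

\section{Rotation vectors of basic sets}\label{sec:basic}

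Throughout this section $D,M,\phi,Y,g$ are as in case (B) of Theorem~\ref{tm:blokh}. Our goal is to identify $R(D)$ with a set of the form $K(I)$. The difficulty is that fibers of $\phi$ may contain loops, so rotation vectors cannot be read off from the model map $g$.

Let $B$ be the union of the fibers which contain a loop. There are finitely many such fibers, so $B$ is closed and $D\cap B$ is finite.

\begin{lemma}\label{lem:fiber}
Let $A$ be a fiber of $\phi$ such that $f^n(A)\subset A$ for some $n\ge1$ and $\bigcup_jf^j(A)\not\subset B$. Then all points of $A$ have the same rotation vector, and it belongs to $R(D)$. In particular, every periodic point in $M\setminus B$ has its rotation vector in $R(D)$.
\end{lemma}

\begin{proof}
Some $f^j(A)$ lies in a fiber which is a tree, and this fiber is $f^n$-invariant. By Lemma~\ref{lem:tree}, all points of $A$ have the same rotation vector. One of these points is in $D$.
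\end{proof}

For a continuum $A\subset\pi^{-1}(M)$ put $\|A\|=\diam\phi(\pi(A))$, and call $A$ \emph{essential} if $\|A\|>0$. We need three simple properties.
\begin{enumerate}
\item[(E1)] $A$ is essential if and only if $\pi(A)\cap D$ is infinite. Indeed, each fiber meets $D$ in a nonempty finite set, and all but countably many fibers are singletons.
\item[(E2)] There is $\delta_0>0$ such that every essential $A$ satisfies $\|F^n(A)\|>\delta_0$ for all large $n$. In particular $\inf_n\|F^n(A)\|>0$. Indeed, $\phi(\pi(A))$ contains a nondegenerate arc $J$ in some $Y_i$. By mixing, for each $j$ the continua $g^{qn+j}(J)$ converge to $Y_{i+j\bmod q}$ in the Hausdorff metric.
\item[(E3)] For each $\delta>0$ there are finitely many essential free arcs such that every $A$ with $\|A\|\ge\delta$ contains a translate of one of them. To see this, cut $M$ at finitely many points, including its vertices, into arcs whose $\phi$-images have diameter less than $\delta/2$. The continuum $A$ contains an arc whose endpoints have images in $Y$ at distance at least $\delta$. This arc consists of lifts of the pieces, all complete except possibly the first and the last. So one of the complete lifts is essential, and it contains an essential free arc.
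\end{enumerate}

The next two lemmas adapt to $T$ the covering property of mixing graph maps (see \cite{Blokh,HKO}).

\begin{lemma}\label{lem:base}
There is an essential free arc $I\subset T$ with $\pi(I)\subset M\setminus B$ such that, for every essential continuum $A$, some $F^l(A)$ with $l\ge1$ contains a translate of $I$.
\end{lemma}

\begin{proof}
Since $D$ is perfect, there is an essential free arc $I_0$ with $\pi(I_0)\subset M\setminus B$ and $\|I_0\|<\delta_0$. Divide it into three consecutive essential arcs $I_1,I',I_2$. We claim that $I_1$ or $I_2$ has the required property.

Suppose not. Then for $j=1,2$ there is an essential continuum $A_j$ such that no $F^l(A_j)$, $l\geq 1$, contains a translate of $I_j$. By (E3) we may assume that $A_1,A_2$ are free arcs. By (E1) there is $z\in D\cap\Int\pi(A_1)$ with $\omega(z)=D$, and there is $m\ge1$ with $f^m(z)\in\Int\pi(A_2)$. Let $A\subset A_1$ be an arc with a lift of $z$ in its interior, so short that $F^m(A)$ lies in a translate of $A_2$. This arc is essential.

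By (E2) we can choose $n>m$ such that $f^n(z)\in\pi(I')$ and $\|F^n(A)\|>\delta_0$. For some $\gamma\in\Gamma$ the continuum $F^n(A)$ meets $\gamma I'$, and it is not contained in $\gamma I_0$. So it contains $\gamma I_1$ or $\gamma I_2$. The first possibility contradicts the choice of $A_1$, and the second contradicts the choice of $A_2$.
\end{proof}

We fix such an arc $I$ and put $K=K(I)$. Taking $A=I$ in Lemma~\ref{lem:base} shows that $\Lambda(I)\neq\emptyset$.

\begin{lemma}\label{lem:closing}
There is a finite set $E\subset D$ with the following property. For each compact $Q\subset D\setminus E$ there is $C>0$ such that $\dist(S_n(x),nK)\le C$ whenever $x\in Q$ and $f^n(x)\in Q$.
\end{lemma}

\begin{proof}
Put $J=\phi(\pi(I))$ and $O=\bigcup_{k\ge1}\Int g^k(J)$. We claim that $Y\setminus O$ is finite. Up to a finite set, $Y$ is a finite union of open arcs, each open in $Y$ and contained in some $Y_i$. Let $y_1\ne y_2$ lie in one such arc $e$, and let $e'\subset e$ be a closed arc containing both in its interior. As in (E2), some $g^k(J)$ contains a point between $y_1$ and $y_2$ and a point outside $e'$. Being connected, it contains a neighborhood of $y_1$ or of $y_2$. So $e\setminus O$ has at most one point, and the claim follows.

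Put $Z=(Y\setminus O)\cup\phi(B)$ and $E=D\cap\phi^{-1}(Z)$. Both sets are finite. Given $Q$, the compact set $\phi(Q)$ is disjoint from $Z$. We choose constants as follows.
\begin{itemize}
\item Take $k_0$ with $\phi(Q)\subset\bigcup_{k=1}^{k_0}g^k(J)$.
\item Take $\delta>0$ with $2\delta<\inf_n\|F^n(I)\|$ such that, for each $y\in\phi(Q)$, the $\phi$-preimage of the closed $\delta$-ball around $y$ contains no loop. This is possible because $M$ has finitely many loops, and the image of each is either nondegenerate or a point of $Z$.
\item By (E3) and Lemma~\ref{lem:base}, take $l_0$ such that if $\|A\|\ge\delta$, then $F^l(A)$ contains a translate of $I$ for some $l\le l_0$.
\end{itemize}

Let $x,f^n(x)\in Q$ and $y=\phi(f^n(x))$. There are $a\in I$ and $1\le k\le k_0$ such that $\pi(F^k(a))$ and $x$ lie in the same fiber. Lifting an arc in this fiber, we get a possibly degenerate arc $\beta\subset T$ of length at most $L$ from $F^k(a)$ to a lift $\tilde x$ of $x$. The continuum $F^n(\beta)$ projects into $\phi^{-1}(y)$.

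Since $\|F^{k+n}(I)\|>2\delta$, there is an arc $A\subset F^{k+n}(I)$ starting at $F^{k+n}(a)$ whose image in $Y$ stays in the closed $\delta$-ball around $y$ and ends at distance $\delta$ from $y$. The set $A\cup F^n(\beta)$ is connected, so by \eqref{eq:tree} and the choice of $\delta$ its diameter is at most $L$. As $\|A\|\ge\delta$, we have $F^l(A)\supset\gamma I$ for some $l\le l_0$ and $\gamma\in\Gamma$. Therefore $(k+n+l,h(\gamma))\in\Lambda(I)$.

Take $b\in A$ with $F^l(b)=\gamma a$. Then
\begin{align*}
h(\gamma)-S_n(x)={}&\bigl[\Theta(F^l(b))-\Theta(b)\bigr]+\bigl[\Theta(b)-\Theta(F^n(\tilde x))\bigr]\\
&+\bigl[\Theta(\tilde x)-\Theta(F^k(a))\bigr]+\bigl[\Theta(F^k(a))-\Theta(a)\bigr].
\end{align*}
The first and last brackets are bounded because $l\le l_0$ and $k\le k_0$. The other two are bounded because the points involved are at distance at most $L$. Since $h(\gamma)\in(k+n+l)K$ and $K$ is bounded, the lemma follows.
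\end{proof}

It remains to control the pieces of trajectories which stay near $E$.

\begin{theorem}\label{tm:basic}
We have $R(D)=K$. Moreover, there is $C>0$ such that
\begin{equation}\label{eq:deviation}
\dist(S_n(x),nK)\le C\qquad\text{for all }x\in D,\ n\ge0.
\end{equation}
\end{theorem}

\begin{proof}
Let $E$ be given by Lemma~\ref{lem:closing}. Choose $0<\eta\le\eta_0$ so small that:
\begin{itemize}
\item some point of $D$ is at distance greater than $\eta$ from $E$;
\item distinct points of $E$ are at distance greater than $2\eta$;
\item if $a,b\in E$, $\dist(x,a)<\eta$ and $\dist(f(x),b)<\eta$, then $b=f(a)$.
\end{itemize}
Put $Q=\{x\in D\colon\dist(x,E)\ge\eta\}$. By a \emph{block} we mean a sequence $x,f(x),\dots,f^n(x)$ contained in $D\setminus Q$. The nearest points of $E$ then form a piece of a trajectory. If $n\ge\#E$, this piece enters a periodic orbit $P\subset E$ within $\#E$ steps, and we say that the block \emph{follows} $P$. In this case Lemma~\ref{lem:shadow} gives
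\begin{equation}\label{eq:block}
|S_n(x)-n\rho(P)|\le C_1,
\end{equation}
where $\rho(P)$ is the rotation vector of the points of $P$ and $C_1$ does not depend on the block.

We claim that $\rho(P)\in K$ for every periodic orbit $P\subset E$. Take $z\in D$ with $\omega(z)=D$. Its trajectory visits $Q$ infinitely often and accumulates on $P$. So between consecutive visits to $Q$ there are arbitrarily long blocks following $P$. Apply Lemma~\ref{lem:closing} to the two visits enclosing such a block, compare with \eqref{eq:block}, and divide by the length of the block. This proves the claim. Consequently $\dist(S_n(x),nK)$ is bounded over all blocks.

Any finite piece of a trajectory in $D$ is either a block, or consists of a block, a piece starting and ending in $Q$, and another block, where the blocks may be empty. By convexity $sK+tK=(s+t)K$ for $s,t\ge0$. Adding the three estimates gives \eqref{eq:deviation}.

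Integrating \eqref{eq:deviation} with respect to an invariant measure and dividing by $n$, we obtain $R(D)\subset K$. Conversely, $\pi(I)\subset M\setminus B$, so $K\subset R(D)$ by Lemmas~\ref{lem:cover} and~\ref{lem:fiber}.
\end{proof}

Now we turn to the boundary of $K$. The first step is an argument from ergodic optimization (cf.\ \cite{Morris}).

\begin{lemma}\label{lem:minimal}
Suppose that $w$ is the only point of $K$ at which $\langle v,\cdot\rangle$ attains its maximum. Then there is a minimal set $X\subset D$ such that $R(X)=\{w\}$ and the functions $\psi_n=\langle v,S_n-nw\rangle$ are uniformly bounded on $X$.
\end{lemma}

\begin{proof}
By \eqref{eq:deviation} there is $c>0$ with $\psi_n\le c$ on $D$ for all $n$. Let $\mu$ be an ergodic measure on $D$ with $\int\Delta\,d\mu=w$. Suppose that for some $m\geq 1$ the open set $U=\{\psi_m<-2c\}$ meets $\supp\mu$. A $\mu$-typical point $x$ satisfies $\psi_n(x)/n\to0$ and visits $U$ with positive frequency. Hence there is $\kappa>0$ such that, for large $n$, the time interval $[0,n)$ contains $j\ge\kappa n$ disjoint intervals of length $m$, each starting with a visit to $U$. Splitting the sum accordingly gives
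\[
\psi_n(x)\le-2cj+c(j+1)\le c-c\kappa n,
\]
which is a contradiction. So $|\psi_n|\le2c$ on $\supp\mu$. If $X\subset\supp\mu$ is minimal, then $\langle v,w'-w\rangle=0$ for all $w'\in R(X)\subset K$. Hence $R(X)=\{w\}$.
\end{proof}

\begin{lemma}\label{lem:endpoint}
If $d=1$ and $K$ is a nondegenerate interval with a rational endpoint $w$, then $w$ is the rotation number of a periodic point.
\end{lemma}

\begin{proof}
Write $w=a/b$ with integers $a$ and $b\ge1$. Let $X$ be given by Lemma~\ref{lem:minimal}. If $X$ is finite we are done, so assume that it is infinite, and hence perfect. The sums $S_n-nw$ are uniformly bounded on the minimal set $X$. By the Gottschalk--Hedlund theorem \cite[Theorem 2.9.4]{KH}, there is a continuous $\xi\colon X\to\R$ with $\Delta-w=\xi\circ f-\xi$ on $X$.

Choose a free arc $I_0\subset\pi^{-1}(M)$ whose interior meets $\pi^{-1}(X)$. Take it so short that $\|I_0\|<\delta_0$, and the oscillations of $\Theta$ on $I_0$ and of $\xi$ on $X\cap\pi(I_0)$ add up to less than $1/b$. If $x\in I_0\cap\pi^{-1}(X)$ and $F^n(x)\in\gamma I_0$, then
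\[
h(\gamma)-nw=\Theta(x)-\Theta(\gamma^{-1}F^n(x))+\xi(f^n(\pi(x)))-\xi(\pi(x)).
\]
The left side lies in $\frac1b\Z$ and the right side has modulus less than $1/b$. So $h(\gamma)=nw$.

Divide $I_0$ into consecutive arcs $I_1,I',I_2$, each with a point of $\pi^{-1}(X)$ in its interior. They are essential by (E1). Fix $j\in\{1,2\}$ and $x\in I_j\cap\pi^{-1}(X)$. By minimality and (E2) there are $n\ge1$ and $\gamma$ with $F^n(x)\in\gamma I'$ and $\|F^n(I_j)\|>\delta_0$. Then $F^n(I_j)$ contains $\gamma I_1$ or $\gamma I_2$. Thus each of $I_1,I_2$ covers one of $I_1,I_2$ with a label of the form $(n,nw)$. Composing these relations if necessary, we find such a label in $\Lambda(I_1)$ or in $\Lambda(I_2)$. Lemma~\ref{lem:cover} completes the proof.
\end{proof}

\section{Proofs of Theorems~\ref{tm:main} and~\ref{tm:vectors}}\label{sec:proof}

We first show that no new rotation vectors appear near a given $\omega$-limit set, once the surrounding cycle of graphs is taken into account.

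\begin{lemma}\label{lem:local}
For every $\omega$-limit set $X$ there are $\epsilon>0$ and a compact convex set $K_X\subset\Rot(f)$ such that $R(X')\subset K_X$ for every $\omega$-limit set $X'$ with $d_H(X,X')<\epsilon$. Moreover, $K_X$ is of one of the following forms:
\begin{enumerate}[(a)]
\item $\{\rho(a)\}$, where $a$ is a periodic point;
\item $R(M)$, where $M$ is a circumferential cycle;
\item $R(D)$, where $D$ is a basic set.
\end{enumerate}
\end{lemma}

\begin{proof}
All these sets are contained in $\Rot(f)$, by Lemma~\ref{lem:circ}, Lemma~\ref{lem:cover} and Theorem~\ref{tm:basic}.

Suppose first that $X$ is the orbit of a periodic point $a$. If $\epsilon\le\eta_0$ is small, then every trajectory which stays $\epsilon$-close to $X$ stays $\epsilon$-close to the trajectory of a single point of $X$. By Lemma~\ref{lem:shadow}, all points of $X'$ then have rotation vector $\rho(a)$.

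Now let $X$ be infinite, and let $M\supset X$ be a cycle of graphs given by Theorem~\ref{tm:blokh}. In case (S) we take its period greater than the number of loops in $G$. Since $\partial M$ is finite, $X$ meets $\Int M$. In case (B) it even meets $\Int M\setminus B$, because $D\cap B$ is finite. Choose $\epsilon$ so small that $X'$ meets the same open set. If $X'=\omega(z)$, then the trajectory of $z$ enters $M$. So we may assume that $z\in M$, and $X'\subset M$.

In case (S) some component of $M$ is a tree. By Lemma~\ref{lem:tree} the set $K_X=R(M)$ is of the form (a). In case (C) we also take $K_X=R(M)$.

In case (B) we take $K_X=R(D)$. If $X'\subset D$ there is nothing to prove. Otherwise $X'$ meets the interior, relative to $M$, of some fiber $A$. The trajectory of $z$ visits $A$ infinitely often, so $f^n(A)\subset A$ for some $n\ge1$. Consequently $X'\subset\bigcup_{j<n}f^j(A)$. Since $X'\not\subset B$, Lemma~\ref{lem:fiber} shows that all points of $X'$ have the same rotation vector and that it lies in $R(D)$.
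\end{proof}

\begin{proof}[Proof of Theorem~\ref{tm:vectors}]
By Theorem~\ref{tm:closed}, finitely many of the neighborhoods from Lemma~\ref{lem:local} cover the family of all $\omega$-limit sets. Let $K_1,\dots,K_k$ be the corresponding subsets of $\Rot(f)$. For each $x\in G$ all limit points of $S_n(x)/n$ lie in $R(\omega(x))$, which is contained in one of the sets $K_i$. This proves (1) and the equality $\Rot(f)=\bigcup_iK_i$.

Assertion (2) is obvious for sets of the form (a), and it follows from Lemma~\ref{lem:circ} for sets of the form (b). For sets of the form (c) it follows from Theorem~\ref{tm:basic} together with Lemmas~\ref{lem:cover} and~\ref{lem:endpoint}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tm:main}]
Let $G$ be the quotient of $\widehat G$ by the translation, and let $f\colon G\to G$ be induced by $\widehat F$. The retraction $r$ induces a map $\theta\colon G\to\R/\Z$. It has degree one on the loop $\R/\Z\subset G$, so it is not null-homotopic. The function $r\circ\widehat F-r$ descends to a displacement function $\Delta$, and $\Rot(f)=\Rot(\widehat F)$. Periodic points of $f$ are exactly the projections of points periodic modulo $1$. The result is therefore the case $d=1$ of Theorem~\ref{tm:vectors}.
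\end{proof}

\section{Proof of Theorem~\ref{tm:shape}}\label{sec:shape}

The proof rests on a dichotomy for the iterates of an arc $J\subset T$ around a point $x$ of a minimal set. Either $F^n(x)$ sometimes lies deep inside $F^n(J)$, and this produces periodic points. Or it stays close to the boundary of $F^n(J)$, and we show that this can happen for only countably many rotation vectors.

\begin{lemma}\label{lem:countable}
There is a countable set $\Sigma\subset\R^d$ with the following property. If $X$ is a minimal set, $R(X)=\{w\}$ and $w\notin\Sigma$, then for every neighborhood $U$ of $X$ the vector $w$ is a convex combination of rotation vectors of periodic points lying in $U$.
\end{lemma}

\begin{proof}
By the rotation vector of a point of $T$ we mean that of its projection. Let $\mathcal J$ be the countable family of free arcs in $T$ whose endpoints are at rational distances from the vertices. We put $\Sigma=\Sigma_0\cup\Sigma_1\cup\Sigma_2$, where the three sets are defined as follows.

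The set $\Sigma_0$ consists of the rotation vectors of those vertices of $G$ which have one.

The set $\Sigma_1$ consists of the rotation vectors of points of those $J\in\mathcal J$ for which $F^n(J)$ contains no vertex for infinitely many $n$. At these times $\diam F^n(J)\le1$. So by \eqref{eq:cocycle} each such $J$ contributes at most one vector.

To define $\Sigma_2$, for each rational $\tau\in(0,1/2)$ fix $\delta(\tau)\in(0,\tau)$ such that $\dist(x,y)\le2\delta(\tau)$ implies $\dist(F(x),F(y))<\tau$. Let $J\in\mathcal J$, let $m\ge1$, and let $e$ be an open edge of $T$. We say that $x\in J$ has \emph{type} $(J,m,\tau,e)$ if $F^m(x)\in e$ and, for all $n\ge m$:
\begin{enumerate}[(i)]
\item $F^n(J)$ contains a vertex;
\item $F^n(x)$ is at distance at least $\tau$ from all vertices;
\item $F^n(J)$ does not contain the closed $\delta(\tau)$-ball around $F^n(x)$.
\end{enumerate}
The set $\Sigma_2$ consists of the rotation vectors of points which have a type.

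Let $x,x'$ have the same type, and suppose that $F^n(x)$ and $F^n(x')$ lie in the same open edge $e'$ for some $n\ge m$. Since $T$ has no loops, (i) shows that $F^n(J)\cap\overline{e'}$ is an arc containing an endpoint of $e'$. So $F^n(J)$ has at most one boundary point in $e'$. By (ii) and (iii) such a point exists and lies within $\delta(\tau)$ of both $F^n(x)$ and $F^n(x')$. Hence $\dist(F^{n+1}(x),F^{n+1}(x'))<\tau$, and by (ii) these two points again lie in the same open edge. By induction this holds for all $n\ge m$. So each type contributes at most one vector. There are countably many types, and therefore $\Sigma$ is countable.

Now let $X$, $w$ and $U$ be as in the statement. All points of $X$ have rotation vector $w$. Since $w\notin\Sigma_0$, there is a rational $\tau\in(0,1/2)$ smaller than the distance from $X$ to the vertices. Put $\delta=\delta(\tau)$. For $x\in\pi^{-1}(X)$ choose $J_x\in\mathcal J$ with
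\[
x\in\Int J_x,\qquad\pi(J_x)\subset U,\qquad\diam J_x<\delta/2.
\]
As $w\notin\Sigma_1$, the set $F^n(J_x)$ contains a vertex for all large $n$. As $w\notin\Sigma_2$, there is $n_x\ge1$ such that $F^{n_x}(J_x)$ contains the closed $\delta$-ball around $F^{n_x}(x)$. Choose an open arc $W_x\subset J_x$ around $x$ such that $F^{n_x}(J_x)$ contains the $\delta/2$-ball around each point of $F^{n_x}(W_x)$.

Finitely many sets $\pi(W_x)$ cover $X$. Denote the corresponding data by $W_i,J_i,n_i$, where $1\le i\le s$. Consider the directed multigraph on $\{1,\dots,s\}$ with an arrow from $i$ to $j$ labelled $(n_i,u)$ whenever $J_i\xrightarrow{n_i,u}J_j$. It has finitely many arrows, because each $F^{n_i}(J_i)$ is compact.

Fix $i_0$ and $x\in W_{i_0}\cap\pi^{-1}(X)$, and put $t_0=0$ and $\gamma_0=\mathrm{id}$. Inductively, put $t_{k+1}=t_k+n_{i_k}$, and choose $i_{k+1}$ and $\gamma_{k+1}\in\Gamma$ with $F^{t_{k+1}}(x)\in\gamma_{k+1}W_{i_{k+1}}$. The set $F^{n_{i_k}}(\gamma_kJ_{i_k})$ contains the $\delta/2$-ball around $F^{t_{k+1}}(x)$, and so it contains $\gamma_{k+1}J_{i_{k+1}}$. Thus $(i_k)$ is a path whose first $k$ labels add up to $(t_k,h(\gamma_k))$. By \eqref{eq:cocycle} we have $h(\gamma_k)/t_k\to w$.

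Every finite path decomposes into simple cycles and fewer than $s$ other arrows. Hence $w$ lies in the convex hull of the finitely many ratios $u/n$, where $(n,u)$ is the total label of a simple cycle. By Lemma~\ref{lem:cover}, each of these ratios is the rotation vector of a periodic point in some $\pi(J_i)\subset U$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tm:shape}]
We use the sets $K_i$ constructed in Section~\ref{sec:proof}. Those of the forms (a) and (b) are singletons. So consider $K=R(D)$ for a basic set $D$, with $M$ and $B$ as in Section~\ref{sec:basic}. Let $w$ be an exposed point of $K$. By Lemma~\ref{lem:minimal} there is a minimal set $X\subset D$ with $R(X)=\{w\}$. We have the following cases.
\begin{enumerate}
\item The set $X$ meets the finite set $\partial M\cup(D\cap B)$, or $w\in\Sigma$. This accounts for at most countably many vectors $w$.
\item The set $U=\Int M\setminus B$ is a neighborhood of $X$, and $w\notin\Sigma$. By Lemma~\ref{lem:countable}, $w$ is a convex combination of rotation vectors of periodic points in $U$. These vectors belong to $K$ by Lemma~\ref{lem:fiber}. Since $w$ is an extreme point of $K$, it equals one of them. Hence $w\in\Q^d$.
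\end{enumerate}
Thus $K$ has at most countably many exposed points.

An exposed point of the convex hull of $K_1\cup\dots\cup K_k$ belongs to some $K_i$ and is exposed in it, which gives the second assertion. Finally, an extreme point of a planar compact convex set is either exposed or an endpoint of a maximal nondegenerate segment in the boundary. There are at most countably many such segments, and the last assertion follows.
\end{proof}

\end{document}
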